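\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tfib}{\mathrm{tfib}}
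\newcommand{\mbar}{\overline{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\Large\bfseries Homological stability for configuration spaces of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_{nP}(M)$ be the space of submanifolds of an open $d$-manifold $M$ that are isotopic to $n$ parallel copies of a closed $p$-manifold $P$. Palmer proved that these spaces are homologically stable when $p\leq\frac12(d-3)$. We prove stability for all $p\leq d-3$, with constant or finite-degree twisted coefficients, provided that two of the copies can change places. We also find the optimal stable range: it is $n/2$ for $3p\leq 2d-5$, and falls to $n/(d-2)$ in codimension three. In codimension two stability is false: for every $d\geq4$ it fails for unlinked $(d-2)$-spheres in $\bR^d$.
\end{abstract}

\tableofcontents

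\section{Introduction}

For a closed connected manifold $P$ and a manifold $M$, the space
\[
\Emb(nP,M)/\Diff(nP)
\]
parametrises the submanifolds of $M$ consisting of $n$ disjoint copies of $P$. Suppose that $M$ is the interior of a manifold $\mbar$ with boundary, and fix an embedding $\iota$ of $P$ into a collar. Then $n$ parallel copies of $\iota(P)$ single out a path-component $C_{nP}(M)$, and adding a further copy near the boundary defines a stabilisation map $C_{nP}(M)\to C_{(n+1)P}(M)$.

When $P$ is a point these are the unordered configuration spaces, whose homology stabilises by work of McDuff and Segal \cite{McD,Seg}. Palmer \cite{Pal18} extended their theorem to twisted coefficients of finite degree, and set out in \S2.6 of that paper the corresponding problem for submanifolds. He solved it when $P$ has less than about half the dimension of $M$.

\begin{thm}[\cite{Pal21}]\label{tPalmer}
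If $P$ is a closed submanifold of $\partial\mbar$ and $\dim P\leq\frac12(\dim M-3)$, then the stabilisation map is an isomorphism on integral homology in degrees $*\leq\frac n2$.
\end{thm}

Above this dimension the copies of $P$ can link one another, and general position arguments are not available. We show that stability nevertheless holds down to codimension three, and no further. It is convenient to allow $P$ to have boundary and extra structure.

\begin{assumption}\label{Assumption}
The manifold $M$ is the interior of a smooth $d$-manifold $\mbar$ with non-empty boundary. The manifold $P$ is smooth, compact and non-empty, and has \emph{handle dimension} at most $p$, meaning that it has a handle decomposition with handles of index at most $p$. A topological group $G$ acts on $P$ through a continuous homomorphism to $\Diff(P)$. Finally, $\iota$ is an embedding of $P$ into a collar of $\partial\mbar$ which is \emph{exchangeable}: two parallel copies of it can change places inside the collar (Definition \ref{dExchange}).
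\end{assumption}

The last condition holds if $\iota(P)$ lies in a disc in the collar. For closed $P$ it also holds whenever $2p+1<d$, by general position, and so in the situation of Theorem \ref{tPalmer}. It cannot be omitted (Remark \ref{rExchange}).

We write $C_n=C_n(M)$ for the component of $n$ parallel copies of $\iota$ in the homotopy quotient of $\Emb(nP,M)$ by $G\wr\Sigma_n$. For $P$ closed and connected and $G=\Diff(P)$ this is equivalent to $C_{nP}(M)$. For $P$ a point it is the configuration space with labels in $BG$.

\subsection{Stability in codimension at least three.}

For $p\leq d-3$ put
\[
w=\Bigl\lfloor\frac{d-2}{d-p-2}\Bigr\rfloor \qquad\text{and}\qquad v=\max\{2,w\}.
\]
Twisted coefficient systems and their degree are defined in \S\ref{ssTCS}, following \cite{Pal18}. Such a system $T$ gives a local system $T_n$ on each $C_n$, and constant systems have degree $0$.

\begin{athm}\label{tMain}
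Under Assumption \ref{Assumption}, let $p\leq d-3$ and let $T$ be a twisted coefficient system of degree at most $h$. Then the stabilisation map
\[
H_*(C_n;T_n)\longrightarrow H_*(C_{n+1};T_{n+1})
\]
is always split-injective, and it is an isomorphism for $*\leq\frac{n-h}{v}$.
\end{athm}

We have $v=2$ exactly when $3p\leq 2d-5$, so the range of Theorem \ref{tPalmer} persists until $P$ has about two thirds of the dimension of $M$. In codimension three, $w=d-2$.

Rationally no boundary is needed. Let $M$ be any connected $d$-manifold without boundary and let $\iota(P)$ lie in a disc $D\subset M$. Define $C_n(M)$ to be the component containing the configurations of $n$ copies of $\iota(P)$ in disjoint small subdiscs of $D$. For points, the next result is due to Church \cite{Chu}.

\begin{athm}\label{tRational}
If $p\leq d-3$, then $H_*(C_n;\bQ)\cong H_*(C_{n+1};\bQ)$ for $*\leq\frac nw$, both in this situation and under Assumption \ref{Assumption}.
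\end{athm}

\subsection{Sharpness.}

The range in Theorem \ref{tMain} cannot be improved for constant coefficients, for any $d$ and $p$.

\begin{athm}\label{tRange}
Let $0\leq p\leq d-3$. There are $P$ and $\iota$ satisfying Assumption \ref{Assumption}, with $M=\bR^d$ and $G$ trivial, such that $H_q(C_{vq-1};\bZ)\to H_q(C_{vq};\bZ)$ is not surjective for any $q\geq1$.
\end{athm}

Nor can the hypothesis on the codimension be weakened. Let $U_n^{p,d}$ be the space of \emph{unlinks} of $n$ $p$-spheres in $\bR^d$, that is, of submanifolds that bound $n$ disjoint $(p+1)$-discs.

\begin{athm}\label{tCodimTwo}
Let $d\geq4$. The cokernel of
\[
H_i(U_{n-1}^{d-2,d};\bZ)\longrightarrow H_i(U_n^{d-2,d};\bZ)
\]
is not finitely generated if $d\geq5$, $i=1$ and $n$ is odd, or if $d=4$, $i=2$ and $n\geq1$.
\end{athm}

\subsection{Corollaries.}

Kupers \cite{Kup} proved homological stability for unlinked circles in a $3$-manifold. Together with his theorem, our results settle the question for unlinks.

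\begin{acoro}\label{cSpheres}
Let $d\geq3$ and $1\leq p\leq d-1$. The sequence $\{U_n^{p,d}\}$ is homologically stable if and only if $p\neq d-2$ or $d=3$.
\end{acoro}

For the second corollary, suppose that $\mbar$ is compact and that $P\subset\bR^d$ is a compact codimension-zero submanifold of handle dimension at most $p\leq d-3$. Put $N=S^d\smallsetminus\mathrm{int}(P)$. For example, $N$ may be $S^k\times D^{d-k}$ with $2\leq k<d$. Let $\mathcal D_n$ be the group of diffeomorphisms of the connected sum of $\mbar$ with $n$ copies of $N$ that fix $\partial\mbar$ pointwise and permute the copies of $\partial N$ by their canonical identifications.

\begin{acoro}\label{cDiff}
The map $H_*(B\mathcal D_n;\bZ)\to H_*(B\mathcal D_{n+1};\bZ)$ is an isomorphism for $*\leq\frac nv$.
\end{acoro}

\begin{rmk}[\emph{Methods}]
We prove that the homology of the \emph{ordered} moduli spaces is itself a coefficient system of finite degree (Proposition \ref{pDegree}), which is a form of representation stability. The geometric input is the multiple disjunction theorem of Goodwillie and Klein \cite{GK}. Their estimate says nothing about a small number of copies of $P$, and Lemma \ref{lConnected} fills this gap after restricting to one path-component. The passage from multiple disjunction to homology by a Blakers--Massey theorem was used by Weiss \cite{Wei} to study the convergence of embedding calculus. The decomposition of a coefficient system and the reduction from twisted to constant coefficients are those of \cite{Pal18}; see also \cite{CEF}.

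For Theorem \ref{tCodimTwo} we implant exotic diffeomorphisms of $S^1\times D^{d-1}$, due to Hatcher and Wagoner \cite{HWag} and to Budney and Gabai \cite{BG19,BG23}, along a circle that links every component. We detect them in a compactified infinite cover. Covers are used in a similar way for hyperbolic manifolds in \cite{BG23}.
\end{rmk}

\begin{rmk}[\emph{Related results}]
As far as we know, Theorem \ref{tPalmer} and the theorem of Kupers were the strongest stability results for the spaces $C_{nP}(M)$ with $\dim P>0$. For the motion groups of circles in $\bR^3$, homological stability is due to Hatcher and Wahl \cite{HWah} and representation stability to Wilson \cite{Wil}. Corollary \ref{cDiff} is a high-dimensional analogue of the results of \cite{HWah} on connected sums of $3$-manifolds. Unlike the symmetric diffeomorphisms of Tillmann \cite{Til}, elements of $\mathcal D_n$ need not preserve the connected sum decomposition. For configurations of points, \cite{Pal18} has been extended to more general coefficients by Krannich \cite{Kra}, and ranges independent of the degree are proved for certain representations of braid groups in \cite{MPPRW}.
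\end{rmk}

\section{Moduli spaces and twisted coefficient systems}

\subsection{Setup.}
Fix a closed collar $\partial\mbar\times[0,2]\subset\mbar$ with $\iota(P)\subset\partial\mbar\times(0,1)$. Choose a diffeomorphism $\lambda\colon[0,2]\to[1,2]$ that is the identity near $2$. Let $e\colon\mbar\to\mbar$ be $\mathrm{id}\times\lambda$ on the collar and the identity elsewhere. Linear interpolation gives an isotopy from the identity to $e$.

\subsection{The moduli spaces and the stabilisation map.}
Put $E_1=\Emb(P,M)\times_GEG$ and regard $\iota$ as a point of $E_1$. For a finite set $S$, let $E_S\subset(E_1)^S$ be the space of tuples with pairwise disjoint images. We write $E_n$ when $S=\{1,\ldots,n\}$, and similarly for other objects indexed by $S$. For $R\subset S$ the forgetful map $r_R\colon E_S\to E_R$, $x\mapsto x|_R$, is a Serre fibration, by isotopy extension. The \emph{stabilisation map} is
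\[
s\colon E_S\longrightarrow E_{S\sqcup\{*\}},\qquad x\longmapsto(ex,\iota).
\]

\begin{defn}\label{dExchange}
The embedding $\iota$ is \emph{exchangeable} if the points $(e\iota,\iota)$ and $(\iota,e\iota)$ of $E_2$ are joined by a path of configurations in $\partial\mbar\times(0,2)$.
\end{defn}

For $R\subset S$, let $s_R^S\colon E_R\to E_S$ be the iterated stabilisation map that adds the elements of $S\smallsetminus R$ in some order.

\begin{lem}\label{lRelations}
The homotopy class of $s_R^S$ is independent of the order. For $R,R'\subset S$ we have $r_{R'}\circ s_R^S\simeq s_{R\cap R'}^{R'}\circ r_{R\cap R'}$.
\end{lem}

\begin{proof}
After rescaling the collar, the exchanging path lies in $\partial\mbar\times(0,\lambda(1))$, which is disjoint from $e^2(M)$. So two consecutive stabilisations commute up to homotopy. The two maps in the second statement differ only by sliding along the collar.
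\end{proof}

Let $F_S\subset E_S$ be the path-component containing the image of $s_\varnothing^S$. By the lemma it is invariant under permutations of $S$, and the forgetful and stabilisation maps preserve these components. The group $\Sigma_n$ acts freely on $F_n$, and we define
\[
C_n=F_n/\Sigma_n,\qquad C_{k,m}=F_{k+m}/(\Sigma_k\times\Sigma_m).
\]
In $C_{k,m}$ we call $k$ of the copies \emph{red} and the other $m$ \emph{green}. Stabilisation adds a green copy.

\begin{rmk}[\emph{Exchangeability is needed}]\label{rExchange}
Let $\mbar=TS^2\times[0,\infty)$, let $P$ be the zero section and let $G$ be trivial, so $d=5$ and $p=2$. Given two disjoint spheres, count with signs the intersections that occur when the first is translated to $+\infty$. This is an isotopy invariant. For parallel copies of $P$ it is $\pm2$ or $0$ according to their order, so no loop permutes the copies. Restricting to the lowest copy and projecting therefore defines a map $C_{n+1}\to\Map(S^2,S^2)$, which is constant on the image of $s$. Rotating that copy gives the non-zero element of $\pi_1(\Map(S^2,S^2),\mathrm{id})=\bZ/2$. Hence $s$ is never surjective on $H_1$.
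\end{rmk}

\subsection{Twisted coefficient systems.}\label{ssTCS}
Let $\cB$ be the following category. An object is a pair $(S,x)$ with $x\in F_S$. A morphism $(S,x)\to(S',x')$ consists of a bijection $\phi$ from a subset $R\subset S$ to a subset $R'\subset S'$, together with a homotopy class of paths in $F_R$ from $x|_R$ to $\phi^*(x'|_{R'})$. To compose, restrict to the labels on which the composite bijection is defined, and concatenate.

\begin{defn}
A \emph{twisted coefficient system} is a functor $T$ from $\cB$ to abelian groups. Put
\[
K(S,x)=\bigcap_{i\in S}\ker\bigl(T(S,x)\to T(S\smallsetminus i,\,x|_{S\smallsetminus i})\bigr).
\]
We say that $T$ has \emph{degree at most $h$} if $K(S,x)=0$ whenever $|S|>h$.
\end{defn}

When $P$ is a point, $\cB$ is equivalent to the partial braid category of \cite{Pal18}. Our degree is called the height there, and is shown to agree with the recursively defined degree.

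The isomorphisms of $\cB$ make $T$ and $K$ into local systems $T_n$ and $K_n$ on $C_n$. The isotopy from the identity to $e$ gives a morphism $(S,x)\to(S\sqcup\{*\},sx)$, and hence the map in Theorem \ref{tMain}.

\begin{lem}\label{lDecomp}
The inclusions $R\subset S$ induce an isomorphism $\bigoplus_{R\subset S}K(R,x|_R)\cong T(S,x)$. Under these isomorphisms, forgetting labels projects onto summands and stabilisation includes summands.
\end{lem}

\begin{proof}
Let $\epsilon_i$ be the endomorphism of $T(S,x)$ induced by the identity of $S\smallsetminus i$ and the constant path. These are commuting idempotents, so $T(S,x)$ is the direct sum of their joint eigenspaces. The subgroup where $\epsilon_i=1$ for all $i\notin R$ is the image of the split injection $T(R,x|_R)\to T(S,x)$. Within it, the subgroup where $\epsilon_i=0$ for all $i\in R$ is $K(R,x|_R)$. The second sentence follows from the composition rule in $\cB$.
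\end{proof}

\section{The homology of the ordered spaces has finite degree}

In this section $p\leq d-3$, and we write $\kappa=d-p-2\geq1$. Fix an abelian group $A$. By Lemma \ref{lRelations}, $(S,x)\mapsto H_q(F_S;A)$ is a twisted coefficient system: a morphism acts by forgetting, relabelling and stabilising, and its path is ignored. Lemma \ref{lDecomp} gives
\begin{equation}\label{eDecomp}
H_q(F_S;A)=\bigoplus_{R\subset S}(s_R^S)_*W_R^q,\qquad W_R^q=\bigcap_{i\in R}\ker\bigl(H_q(F_R;A)\to H_q(F_{R\smallsetminus i};A)\bigr).
\end{equation}
The permutations of $S\smallsetminus R$ act trivially on the summand indexed by $R$.

\begin{prop}\label{pDegree}
This coefficient system has degree at most $wq$. That is, $W_n^q=0$ for $n>wq$.
\end{prop}

\subsection{Recollections about cubes.}
By an \emph{$S$-cube} we mean a contravariant functor $X$ from the subsets of $S$ to spaces. It is \emph{$k$-cartesian} if the map $X_S\to\operatorname{holim}_{R\subsetneq S}X_R$ is $k$-connected. The homotopy fibres of this map are the \emph{total fibres}, written $\tfib X$. The cube is \emph{$k$-cocartesian} if $\operatorname{hocolim}_{R\neq\varnothing}X_R\to X_\varnothing$ is $k$-connected, and the homotopy cofibre of this map is the \emph{total cofibre}. We use two theorems.

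\begin{thm}[{\cite[Theorem B]{GK}}]\label{tGK}
Let $Q_1,\ldots,Q_r$, with $r\geq2$, be compact manifolds of handle dimensions at most $q_i\leq d-3$, and let $N$ be a $d$-manifold. Then the cube $R\mapsto\Emb(\coprod_{i\in R}Q_i,N)$ is $\bigl(3-d+\sum_i(d-q_i-2)\bigr)$-cartesian.
\end{thm}

The case of non-compact $N$ follows from the compact case by exhaustion.

\begin{thm}[{\cite[Theorem 2.6]{Goo}}]\label{tBM}
Let $X$ be an $S$-cube with $|S|=n\geq1$, and let $k(1)\leq k(2)\leq\cdots$. Suppose that for each non-empty $R\subset S$ the restriction of $X$ to the subsets of $R$ is $k(|R|)$-cartesian. Then $X$ is $(n-1+m)$-cocartesian, where $m$ is the minimum of $\sum_jk(r_j)$ over all partitions $n=\sum_jr_j$.
\end{thm}

\subsection{Cubes of path-components.}

\begin{lem}\label{lConnected}
For disjoint finite sets $Q$ and $S$, the $S$-cube $R\mapsto F_{Q\sqcup R}$ is $1$-cartesian. This holds in both situations of Theorem \ref{tRational}.
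\end{lem}

\begin{proof}
We use induction on $|S|$. For $S=\varnothing$ the claim is that $F_Q$ is path-connected. Otherwise choose $i\in S$, and view the cube as a map $Y\to Z$ of $(S\smallsetminus i)$-cubes, where
\[
Y_R=F_{Q\sqcup R\sqcup i},\qquad Z_R=F_{Q\sqcup R}.
\]
By induction $Y$ and $Z$ are $1$-cartesian. So their total fibres are path-connected, and so are the homotopy limits over which these fibres are taken. The total fibres of our cube are the homotopy fibres of $\tfib Y\to\tfib Z$. It is therefore enough to show that this map is surjective on $\pi_1$ for one choice of basepoint.

Under Assumption \ref{Assumption}, stabilisation is a strict map of cubes $Z\to Y$. The composite $Z\to Y\to Z$ is induced by $e$, so it is an objectwise weak equivalence, and hence a weak equivalence on total fibres. This gives the surjectivity.

In the other situation $\iota(P)$ lies in a disc $D\subset M$. Let $Y'_R$ be the space of pairs $(x,g)$, where $x\in Z_R$ and $g\colon D\to M\smallsetminus x$ is an embedding that is isotopic in $M$ to the inclusion. Removing $x$ from $M$ changes neither $\pi_0$ nor $\pi_1$, so the fibration $Y'_R\to Z_R$ has path-connected fibres. Hence $(x,g)\mapsto(x,g\iota)$ defines a map of cubes $Y'\to Y$ over $Z$.

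The homotopy fibre of $\tfib Y'\to\tfib Z$ is path-connected. For $|S|=1$ we have just seen this. For $|S|\geq2$ it follows from Theorem \ref{tGK}, applied to one disc and $|S|-1$ copies of $P$ in $M\smallsetminus x|_Q$, where the estimate is $1+(|S|-1)\kappa$. So $\tfib Y'\to\tfib Z$ is surjective on $\pi_1$, and it factors through $\tfib Y$.
\end{proof}

\begin{lem}\label{lCofibre}
In both situations, if $|S|=n\geq1$ and $q<n/w$, then the total cofibre of the $S$-cube $R\mapsto F_R$ has no reduced homology in degree $q+n$, with any constant coefficients.
\end{lem}

\begin{proof}
We first show that the cube $F_\bullet$ on a set with $r\geq1$ elements is $k(r)$-cartesian, where
\[
k(r)=\max\{1,\;3-d+r\kappa\}.
\]
For $r=1$ we have $k(1)=1$, and $F_1$ is path-connected. Let $r\geq2$. The cube $E_\bullet$ fibres over the cube $R\mapsto BG^R$, which is cartesian, with fibre the cube $R\mapsto\Emb(R\times P,M)$. So $E_\bullet$ is $(3-d+r\kappa)$-cartesian by Theorem \ref{tGK}. Each $F_R$ is a path-component of $E_R$, so a total fibre of $F_\bullet$ is a union of path-components of a total fibre of $E_\bullet$. By Lemma \ref{lConnected} it is exactly one component. This proves the claim.

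Next, $k(r)\geq r/w$. This is clear for $r\leq w$. For $r>w$, the inequality $(w+1)\kappa\geq d-1$ gives
\[
k(r)\geq r-w+1\geq r/w,
\]
where the last step holds because $w(r-w+1)-r=(r-w)(w-1)\geq0$. By Theorem \ref{tBM}, the total cofibre is $(n-1+\lceil n/w\rceil)$-connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pDegree}]
Form the total cofibre one direction at a time. By \eqref{eDecomp}, at each step we take cofibres of maps that are projections onto summands in homology. The effect is to pass to the kernel and shift the degree by one. After $n$ steps only $W_n^q$ remains, in degree $q+n$. Now apply Lemma \ref{lCofibre}.
\end{proof}

\section{Proof of homological stability}

\begin{proof}[Proof of Theorem \ref{tMain} \textup{(}surjectivity\textup{)}]
First take constant coefficients $A$. By \eqref{eDecomp} and Shapiro's lemma, the spectral sequence of the covering $F_n\to C_n$ has the form
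\[
E^2_{a,q}=\bigoplus_{k=0}^nH_a(\Sigma_k\times\Sigma_{n-k};W_k^q)\;\Longrightarrow\;H_{a+q}(C_n;A),
\]
with $\Sigma_{n-k}$ acting trivially on $W_k^q$. On the $k$th summand, stabilisation is induced by the inclusion $\Sigma_{n-k}\subset\Sigma_{n+1-k}$. By Nakaoka's theorem \cite{Nak}, $\Sigma_m\subset\Sigma_{m+1}$ induces an isomorphism on homology in degrees at most $m/2$, for any constant coefficients. By the K\"unneth theorem, the map on the $k$th summand is therefore an isomorphism for $2a\leq n-k$.

By Proposition \ref{pDegree}, only summands with $k\leq wq$ are non-zero. So stabilisation is an isomorphism on $E^2_{a,q}$ when $2a+wq\leq n$, and in particular when $a+q\leq n/v$. By comparison of spectral sequences, $H_*(C_n;A)\to H_*(C_{n+1};A)$ is surjective for $*\leq n/v$.

Now let $T$ have degree at most $h\leq n$. By Lemma \ref{lDecomp}, $T_n$ is the sum over $k\leq h$ of the local systems obtained by pulling $K_k$ back to $C_{k,n-k}$ and pushing it forward along the finite covering $C_{k,n-k}\to C_n$. Thus
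\begin{equation}\label{eTwisted}
H_*(C_n;T_n)\cong\bigoplus_kH_*(C_{k,n-k};K_k),
\end{equation}
compatibly with stabilisation.

Consider the fibration $C_{k,m}\to C_k$ that forgets the green copies, and choose a point $x\in C_k$ lying outside the collar. The total space is path-connected and $s^m$ is a section up to homotopy, so the fibre over $x$ is path-connected. It contains $s^m(x)$, so it is $C_m(M\smallsetminus x)$. The map $C_{k,m}\to C_{k,m+1}$ covers the self-equivalence $e$ of $C_k$, which fixes $x$. On fibres it is the stabilisation map of $M\smallsetminus x$.

This manifold satisfies Assumption \ref{Assumption} with the same collar and the same $\iota$, and $K_k$ is constant on the fibres. By the case already proved and Lemma \ref{lTransfer} below, the map of fibres is an isomorphism on homology in degrees at most $m/v$. The Serre spectral sequence shows that $H_*(C_{k,m};K_k)\to H_*(C_{k,m+1};K_k)$ is surjective in those degrees. In \eqref{eTwisted} we have $m=n-k\geq n-h$, which completes the proof.
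\end{proof}

\begin{proof}[Proof of Theorem \ref{tRational}]
Let $\mathcal K$ be the total complex of the rational chains on the cube $R\mapsto F_R$, for $R\subset\{1,\ldots,n+1\}$, graded so that the chains on $F_{n+1}$ keep their degree. By Lemma \ref{lCofibre}, $H_q(\mathcal K)=0$ for $q\leq n/w$. The group $\Sigma_{n+1}$ acts on $\mathcal K$, and the complex of coinvariants has no homology in the same range.

A transposition of two elements outside $R$ acts trivially on $F_R$ and interchanges two directions of the cube. It therefore acts by $-1$ on the term of $\mathcal K$ indexed by $R$. So only the terms with $|R|\geq n$ survive in the coinvariants. These form the mapping fibre of a map from the rational chains of $C_{n+1}$ to those of $C_n$, which is thus an isomorphism on homology in degrees at most $n/w$.
\end{proof}

\section{Split-injectivity}

We use the transfer argument of Dold \cite{Dol}, in a form that gives an explicit left inverse. Fix $k\geq0$ and a local system $K$ on $C_k$. Write $H(m)=H_*(C_{k,m};K)$, and let $\sigma\colon H(m)\to H(m+1)$ be stabilisation. For $0\leq j\leq m$, define $\tau_j\colon H(m)\to H(j)$ by transferring to the covering in which $j$ of the green copies are selected, and then forgetting the other green copies. Put $\tau_{-1}=0$.

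\begin{lem}\label{lTransfer}
The map $\sum_{j=0}^m(-\sigma)^{m-j}\tau_j\colon H(m+1)\to H(m)$ is a left inverse of $\sigma$.
\end{lem}

\begin{proof}
The pullback of the covering along $s$ is a disjoint union of two coverings, according to whether the new copy is selected. Hence $\tau_j\sigma=\tau_j+\sigma\tau_{j-1}$ on $H(m)$. The composite in question telescopes to $\tau_m$, which is the identity of $H(m)$.
\end{proof}

With \eqref{eTwisted}, which holds for every $n$, this completes the proof of Theorem \ref{tMain}. The case $k=0$ also gives the criterion for instability used in the last two sections.

\begin{coro}\label{cCriterion}
The image of $W_n^q$ in $H_q(C_n;A)$ injects into the cokernel of $H_q(C_{n-1};A)\to H_q(C_n;A)$.
\end{coro}

\begin{proof}
Let $z$ be the image of $y\in W_n^q$. For $j<n$, the class $\tau_jz$ is the sum of the images of the classes $(r_R)_*y$ with $|R|=j$, so it is zero. If $z=\sigma z'$, then $z'=0$ by Lemma \ref{lTransfer}.
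\end{proof}

\begin{proof}[Proof of Corollary \ref{cDiff}]
Embed $P$ in a disc in the collar and take $G$ trivial. The group $\Diff_\partial(\mbar)$ is equivalent to its subgroup that fixes the collar. This subgroup fixes the basepoint of $C_n$, so both groups act on $C_n$. By isotopy extension $\Diff_\partial(\mbar)$ acts transitively, with stabiliser equivalent to $\mathcal D_n$. The Borel construction is therefore $B\mathcal D_n$.

The subgroup commutes with $s$, with the forgetful maps and with the isotopy from the identity to $e$. So the proof of Lemma \ref{lTransfer} applies to its Borel constructions, and gives injectivity. Surjectivity follows from Theorem \ref{tMain} and the Serre spectral sequence.
\end{proof}

\section{Sharpness of the range}

We prove Theorem \ref{tRange}. If $v=2$, let $P$ be a point. The $q$th power of the generator of $H_1(C_2(\bR^d))$ does not come from $C_{2q-1}(\bR^d)$, even modulo $2$, by Cohen's calculation \cite[Part III]{CLM}.

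So suppose that $v=w\geq3$. Put $\kappa=d-p-2$ and $a=(w-1)\kappa$. Then $a\leq p$, because $w\kappa\leq d-2=p+\kappa$. Let $\mbar$ be a half-space and let
\[
P=\underbrace{S^p\sqcup\cdots\sqcup S^p}_{w-1}\;\sqcup\;(S^a\times D^{p-a}),
\]
with the components embedded in the standard way in disjoint balls. When $p=d-3$ we have $a=p$, so $P$ is a union of $p$-spheres.

\subsection{A higher linking number for loops.}
Let $\cL$ be the component of the unlink in the space of embeddings of $w-1$ copies of $S^p$ and one copy of $S^a$ in $\bR^d$. Call a loop in $\cL$ \emph{split} if some sphere is stationary and is separated from all the others by a fixed hyperplane.

\begin{lem}\label{lMilnor}
There is a homomorphism $\mu\colon H_1(\cL;\bZ)\to\bZ$ that vanishes on split loops, and is non-zero on a loop in which only $S^a$ moves, by translations and dilations.
\end{lem}

\begin{proof}
Let $Y$ be the complement of the $p$-spheres. It is homotopy equivalent to the wedge of their meridians $m_1,\ldots,m_{w-1}$, which have dimension $\kappa+1\geq2$, and some spheres of dimension $d-1$. Since $a+1\leq d-2$,
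\[
\pi_1(\Map(S^a,Y),\mathrm{const})=\pi_{a+1}(Y)=\pi_{a+1}\Bigl(\bigvee\nolimits_{w-1}S^{\kappa+1}\Bigr).
\]
Forgetting $S^a$ is a fibration $\cL\to\cL'$ with a section up to homotopy, which adds $S^a$ behind a hyperplane. Its fibre is a component $\mathcal E$ of $\Emb(S^a,Y)$. So
\[
H_1(\cL)=H_1(\cL')\oplus H_1(\mathcal E)_{\pi_1\cL'}.
\]
The monodromy is given by diffeomorphisms of $Y$ that preserve the homology classes, and hence the homotopy classes, of the meridians. They therefore act trivially on $\pi_{a+1}(Y)$. We obtain a homomorphism $H_1(\cL)\to\pi_{a+1}(Y)$ that is zero on $H_1(\cL')$.

The rational homotopy groups of a wedge of spheres form a free graded Lie algebra. So there is a homomorphism $\pi_{a+1}(Y)\to\bZ$ that vanishes on every proper subwedge and is non-zero on the Whitehead product
\[
\omega=[\,\cdots[[m_1,m_2],m_3],\ldots,m_{w-1}].
\]
Let $\mu$ be the composite. A loop in which $S^a$ is split off comes from the section. If a $p$-sphere is split off, the construction may be carried out in the half-space not containing it, and gives an element of a proper subwedge. So $\mu$ vanishes on split loops.

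For the last claim we use Haefliger's Borromean rings in $\bR^x\times\bR^y\times\bR^z$ \cite{Hae}. These are three spheres, with meridians of dimensions $x$, $y$ and $z$. Any two form an unlink, and the third represents, up to sign, the Whitehead product of the meridians of the other two. The exterior of the third in $S^d$ is a standard tube $S^z\times D^{x+y}$. Thus a component of an unlink whose meridian has dimension $x+y-1\leq d-2$ may be replaced by two spheres in its tubular neighbourhood, so that the result is an unlink and the old meridian is the Whitehead product of the new ones.

Start with a round sphere whose meridian has dimension $a+1$, and apply this operation $w-2$ times with $y=\kappa+1$. We get an unlink of $w-1$ copies of $S^p$, in whose complement a round $(a+1)$-sphere represents $\pm\omega$. Let $S^a$ run through the latitudes of that sphere from near one pole to near the other, and then translate it back while it is small. This loop maps to $\pm\omega$.
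\end{proof}

\subsection{Unstable classes.}
Define $F_w\to\cL$ by selecting the $i$th component of the $i$th copy of $P$, using the core sphere when $i=w$. Let $u\in H^1(F_w;\bZ)$ be the pullback of $\mu$.

Let $\gamma$ be a loop in $F_w$ in which the selected components perform the loop of Lemma \ref{lMilnor}, while the other components rest in a row of distant balls. For any non-trivial $g\in\Sigma_w$, the image of $g\gamma$ in $\cL$ is split. So the transfer $\bar u\in H^1(C_w;\bZ)$ of $u$ is non-zero on $\gamma$. On the other hand, $\bar u$ vanishes on stabilised loops from $F_{w-1}$, since all their images in $\cL$ are split. It therefore vanishes on the image of $H_1(C_{w-1};\bZ)$.

The group $H_1(C_w;\bZ)$ is generated by the image of $H_1(F_w;\bZ)$ and a loop exchanging two copies. The latter may be chosen in $C_2$, so it comes from $C_{w-1}$. By \eqref{eDecomp}, $H_1(C_w;\bZ)$ is generated by the images of $W_w^1$ and $H_1(C_{w-1};\bZ)$. Dividing $\bar u$ by a generator of its image, we obtain
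\[
U\in H^1(C_w;\bZ)\quad\text{and}\quad\beta\in W_w^1\qquad\text{with}\qquad\langle U,\beta\rangle=1.
\]

\begin{proof}[Proof of Theorem \ref{tRange}]
Represent $\beta$ by a loop, and place $q$ copies of it in disjoint parallel slabs. This gives a map $(S^1)^q\to F_{wq}$, and divides the labels into $q$ blocks. Its fundamental class $\beta^q$ lies in $W_{wq}^q$, because forgetting any label makes one factor of the cross product zero. By Corollary \ref{cCriterion}, it suffices to show that the image $z$ of $\beta^q$ in $H_q(C_{wq};\bZ)$ is non-zero.

The Steenrod power of $U$ is a class in $H^q((C_w)^q_{h\Sigma_q};\bF_2)$ that restricts to $U\times\cdots\times U$. Pull it back to $F_{wq}/(\Sigma_w\wr\Sigma_q)$ and transfer it to $C_{wq}$. The value of the resulting class on $z$ is
\[
\sum\bigl\langle r_{B_1}^*U\smile\cdots\smile r_{B_q}^*U,\;\beta^q\bigr\rangle\in\bF_2,
\]
summed over the unordered partitions of the labels into sets $B_1,\ldots,B_q$ of size $w$. Since $\beta\in W_w^1$, the image under $r_B$ of the $j$th circle of the torus is null-homologous unless $B$ is the $j$th block. So just one partition contributes, and the value is $1$.
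\end{proof}

\section{Instability in codimension two}

Let $d\geq4$, let $\mbar=D^d$, let $P=S^{d-2}$ be unknotted in a small disc, and let $G=\Diff(P)$. Then $C_n\simeq U_n^{d-2,d}$, and we regard $F_n$ as the space of ordered unlinks. The decomposition \eqref{eDecomp} and Corollary \ref{cCriterion} remain valid, as their proofs did not use the codimension. Put $i=2$ if $d=4$, and $i=1$ otherwise.

\subsection{Diffeomorphisms of the solid torus.}
Let $V=S^1\times D^{d-1}$ be the exterior of the standard $S^{d-2}\subset S^d$. A \emph{tube} is an embedding $c\colon V\to\mathrm{int}(D^d)\subset S^d$ that is isotopic in $S^d$ to the inclusion. Since $d\geq4$, homotopic circles are isotopic. A circle has two oriented normal framings, and these are not isotopic in $S^d$. Hence isotopy classes of tubes in the complement of an unlink correspond bijectively to free homotopy classes of loops. For $\delta\in\pi_0\Diff_\partial(V)$ we write $\delta_c$ for $c\delta c^{-1}$, extended by the identity.

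The groups $\pi_0\Diff_\partial(V)$ and $\mathcal A=\pi_0\Homeo_\partial(V)$ are abelian, since supports can be made disjoint. Let $\mathcal A_0\subset\pi_0\Diff_\partial(V)$ consist of those $\delta$ for which $\delta_c$ is trivial in $\pi_0\Diff_\partial(D^d)$. Any class can be moved into $\mathcal A_0$ by a diffeomorphism supported in a disc, which is trivial in $\mathcal A$ by the Alexander trick. So $\mathcal A_0$ and $\pi_0\Diff_\partial(V)$ have the same image in $\mathcal A$.

Let $\cG$ be $\pi_0$ of the group of homeomorphisms of $V$ whose restriction to the boundary lies in $O(2)\times\Homeo(S^{d-2})$. Coning splits the restriction map, and $\pi_0\Homeo(S^{d-2})=\bZ/2$. Thus
\[
\cG=\mathcal A\rtimes J,\qquad J=(\bZ/2)^2,
\]
where $J$ is generated by reflections of the two factors of $V$. An $i$-tuple $\boldsymbol\delta$ in $\mathcal A_0$ defines a homomorphism $\bZ^i\to\cG$, and hence a class $\langle\boldsymbol\delta\rangle\in H_i(\cG;\bZ)$.

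\begin{lem}\label{lTorus}
If $n$ is odd, or if $d=4$ and $n\geq1$, then the subgroup of $H_i(\cG;\bZ)$ generated by the classes $n\langle\boldsymbol\delta\rangle$ is not finitely generated.
\end{lem}

\begin{proof}
Let $d=4$. Budney and Gabai \cite{BG23} show that the image of $\pi_0\Diff_\partial(V)$ in $\mathcal A$ has infinite rank. Its rational span is $J$-invariant, so it contains an infinite-dimensional eigenspace of $J$. The second exterior power of this eigenspace injects into $H_2(\cG;\bQ)=(\Lambda^2(\mathcal A\otimes\bQ))_J$.

Let $d\geq5$. Hatcher and Wagoner \cite{HWag} identify $\pi_0$ of the stable concordance space of $V$ with
\[
\mathrm{Wh}_1^+(\bZ;\bZ/2)=\bF_2[t^{\pm1}]/\bF_2,
\]
and realise every element by a smooth concordance of $V$ itself. The stable group is the same in the topological category \cite{BL,Hat}. Let $\mathcal W$ be its coinvariants under the canonical involution. The block homeomorphism group $\widetilde{\Homeo}_\partial(V)$ is contractible, since $V$ is aspherical and the manifolds $V\times D^k$ are topologically rigid relative to the boundary \cite[Essay V]{KS}. So the natural homomorphism of \cite{WW}, which is an edge map in the spectral sequence of \cite[\S2]{Hat}, takes the form
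\[
\mathcal A\cong\pi_1\bigl(\widetilde{\Homeo}_\partial(V)/\Homeo_\partial(V)\bigr)\longrightarrow\mathcal W.
\]
It is $J$-equivariant, and it sends the end of a concordance to the class of that concordance. Hence it induces a map $H_1(\cG;\bZ)\to\mathcal W_J$ which is surjective on the image of $\mathcal A_0$. Finally, the coinvariants of an involution on an infinite $\bF_2$-vector space are infinite. So $\mathcal W_J$ is an infinite $\bF_2$-vector space.
\end{proof}

\subsection{Unwinding all components but one.}
Let $L=K_1\cup\cdots\cup K_n$ be the standard unlink, and let $\Diff_\partial(D^d,L)$ be its setwise stabiliser. Any compact family in $\Diff_\partial(D^d)$ can be shrunk into a disc disjoint from $L$. The exact sequence of the orbit fibration therefore gives
\[
\pi_1C_n=\ker\bigl(\pi_0\Diff_\partial(D^d,L)\to\pi_0\Diff_\partial(D^d)\bigr).
\]
So a tube $c$ disjoint from $L$ defines a homomorphism $\mathcal A_0\to\pi_1F_n$, $\delta\mapsto\delta_c$. Stabilisation and forgetful maps send $\delta_c$ to the corresponding element for the new link.

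For $R\subset\{1,\ldots,n\}$, say that $c$ has \emph{type $R$} if it has linking number $\pm1$ with each $K_j$ for $j\in R$, and the components with $j\notin R$ lie in balls disjoint from $c$ and from the rest of $L$.

\begin{lem}\label{lUnwind}
Colour $K_1$ red. There is a homomorphism $\rho\colon\pi_1C_{1,n-1}\to\cG$ with the following property. For a tube $c$ of type $R$, the homomorphism $\delta\mapsto\rho(\delta_c)$ is conjugate to the natural map $\mathcal A_0\to\cG$ if $R=\{1\}$, and is trivial otherwise.
\end{lem}

\begin{proof}
Choose $n$ disjoint round balls in $S^d$. Let $g_j$ be the M\"obius transformation that rotates by $\pi$ about an equator of the boundary of the $j$th ball. It interchanges the inside and the outside of that ball. By the ping-pong lemma the $g_j$ generate a free product $\Gamma$ of $n$ groups of order two. Its limit set is compact and totally disconnected, and it acts properly discontinuously on the complement $\Omega$.

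Each $S^d/\langle g_j\rangle$ is a sphere with an unknotted branch locus, and $\Omega/\Gamma$ is their connected sum. So we may identify $\Omega/\Gamma$, with its branch locus, with $(S^d,L)$. Consider the intermediate branched covering
\[
\pi\colon\Omega/\langle g_1\rangle\longrightarrow\Omega/\Gamma=S^d.
\]
It corresponds to the subgroup of $\pi_1(S^d\smallsetminus L)$ generated by a meridian of $K_1$ and all conjugates of squares of meridians, where the basepoint is near $K_1$. The total space is the complement of a totally disconnected compact set in the sphere $\Sigma=S^d/\langle g_1\rangle$, so $\Sigma$ is its end compactification. A small standard tubular neighbourhood $\widetilde\nu$ of the fixed sphere of $g_1$ in $\Sigma$ maps homeomorphically to a tubular neighbourhood $\nu$ of $K_1$. The exterior of $\widetilde\nu$ in $\Sigma$ is the standard $V$.

Since $d-2\geq2$, the inclusion $O(2)\to\Map(S^{d-2},O(2))$ is a weak equivalence. By uniqueness of tubular neighbourhoods, the group of diffeomorphisms of $(S^d,L)$ preserving $K_1$ is therefore equivalent to its subgroup acting on $\nu=D^2\times S^{d-2}$ through $O(2)\times\Diff(S^{d-2})$. An element of this subgroup preserves the subgroup of $\pi_1$ that defines $\pi$. So it has a unique lift preserving $\widetilde\nu$, and isotopies lift as well.

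Homeomorphisms and isotopies of a connected manifold extend to its end compactification. For an isotopy $f_t$ and a compact set $Z$, the set $Z'=\bigcup_tf_t^{-1}(Z)$ is compact, and each component of the complement of $Z'$ is sent by all the $f_t$ into a single component of the complement of $Z$; this gives continuity at the ends. Extending the lift to $\Sigma$ and restricting to $V$ now defines $\rho$.

The lift of $\delta_c$ is supported on the components of $\pi^{-1}(c(V))$, which form a locally finite family in $\Omega/\langle g_1\rangle$. We may assume that $c$ avoids $\nu$. There are three cases.

If $|R|\geq2$, the image of the core of $c$ in $\Gamma^{\mathrm{ab}}=(\bZ/2)^n$ has at least two non-zero coordinates. Its image in $\Gamma$ is therefore not conjugate into a free factor, and has infinite order. So every component of $\pi^{-1}(c(V))$ is a copy of $\bR\times D^{d-1}$. The two-point compactification of this is a disc, on which the lift of $\delta$ fixes the boundary. Applying the Alexander trick to all components at once gives an isotopy of $\Omega/\langle g_1\rangle$, and hence of $\Sigma$, to the identity. This isotopy fixes $\widetilde\nu$, so $\rho(\delta_c)=1$.

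If $R$ is empty, or $R=\{j\}$ with $j\neq1$, isotope $c$ into a small ball that avoids $\nu$ and is either disjoint from $L$ or meets it in a standard disc in $K_j$. The preimage of this ball is a locally finite disjoint union of balls. The Alexander trick again gives $\rho(\delta_c)=1$.

If $R=\{1\}$, isotope $c$ to a meridian of $K_1$ inside a small ball meeting $K_1$ in a standard disc. One component of the preimage of the ball meets $\widetilde\nu$, and it is mapped homeomorphically. The other components are balls avoiding $\widetilde\nu$, and we remove their contributions as before. What remains is $\delta$, placed on a tube with linking number $\pm1$ with the unknot in $\Sigma$. Such a tube is isotopic to the standard $V$ or to its reflection in both factors. This gives $\delta$, up to conjugation by a fixed element of $J$.
\end{proof}

\subsection{Proofs of Theorem \ref{tCodimTwo} and Corollary \ref{cSpheres}.}

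\begin{proof}[Proof of Theorem \ref{tCodimTwo}]
Define
\[
\Phi\colon H_i(C_n;\bZ)\xrightarrow{\ \mathrm{transfer}\ }H_i(C_{1,n-1};\bZ)\xrightarrow{\ \rho_*\ }H_i(\cG;\bZ).
\]
Let $S=\{1,\ldots,n\}$ and choose a tube $c$ of type $S$. For an $i$-tuple $\boldsymbol\delta$ in $\mathcal A_0$, the corresponding elements $\delta_c$ of $\pi_1F_n$ commute. Since $i\leq2$, they are realised by a map $(S^1)^i\to F_n$. Let $y$ be its fundamental class. With $\epsilon_j$ as in the proof of Lemma \ref{lDecomp}, the component of $y$ in $W_n^i$ is
\[
y'=\prod_{j\in S}(1-\epsilon_j)\,y=\sum_{R\subset S}(-1)^{n-|R|}\,y_R,\qquad y_R=(s_R^S\circ r_R)_*y.
\]
The class $y_R$ is represented by a torus whose fundamental group is mapped by placing $\boldsymbol\delta$ on a tube of type $R$.

The transfer of the image of $y_R$ is the sum of the $n$ classes obtained by colouring one component red. By Lemma \ref{lUnwind}, applied after relabelling, the $j$th of these is sent by $\rho_*$ to $\langle\boldsymbol\delta\rangle$ if $R=\{j\}$, and to zero otherwise. So $\Phi$ sends the image of $y'$ to
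\[
(-1)^{n-1}\,n\,\langle\boldsymbol\delta\rangle.
\]
By Lemma \ref{lTorus}, for the stated values of $n$ the image of $W_n^i$ in $H_i(C_n;\bZ)$ is not finitely generated. It injects into the cokernel of stabilisation by Corollary \ref{cCriterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cSpheres}]
For $p\leq d-3$, apply Theorem \ref{tMain} with $P=S^p$ and $G=\Diff(S^p)$. For $p=d-1$ the spheres determine the discs that they bound, so we may apply it with $P=D^d$, which has handle dimension $0$, and $G=\Diff(D^d)$. For $p=d-2$, use Kupers' theorem \cite{Kup} if $d=3$ and Theorem \ref{tCodimTwo} if $d\geq4$.
\end{proof}

\end{document}
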